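\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{A short proof that locally support-finite Galois coverings preserve Krull-Gabriel dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
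Assume that $R\ra A\cong R/G$ is a Galois covering with $R$ locally support-finite and $G$ admissible and torsion-free. We give a short proof of the equality $\KG(R)=\KG(A)$ of Krull-Gabriel dimensions, stated by G.~Pastuszak, and of its refinement to each term of the Krull-Gabriel filtration. The proof consists of two strictly increasing maps between lattices of subfunctors. It does not require $R$ to be intervally finite, an assumption which was added when the original argument was corrected.
\end{abstract}

\section{Introduction and main results}

Assume that $K$ is an algebraically closed field and $C$ is a locally bounded $K$-category, for instance a finite dimensional basic $K$-algebra. We write $\md(C)$ for the category of finite dimensional right $C$-modules and ${}_{C}(X,Y)$ for the space of homomorphisms $X\ra Y$. Each $f:M\ra N$ in $\md(C)$ gives a contravariant functor
$$T_{f}=\Coker\bigl({}_{C}(-,f):{}_{C}(-,M)\ra{}_{C}(-,N)\bigr)$$
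on $\md(C)$. Functors isomorphic to some $T_{f}$ are \textit{finitely presented}, and they form an abelian category $\CF(C)$. Every skeletally small abelian category $\CC$ carries the \textit{Krull-Gabriel filtration} by Serre subcategories $\CC_{\alpha}$, where
\begin{enumerate}[\rm(1)]
\item $\CC_{-1}=0$,
\item $\CC_{\alpha+1}$ consists of the objects of $\CC$ which become of finite length in $\CC/\CC_{\alpha}$,
\item $\CC_{\beta}=\bigcup_{\alpha<\beta}\CC_{\alpha}$ when $\beta$ is a limit ordinal.
\end{enumerate}
The \textit{Krull-Gabriel dimension} $\KG(C)$ is the least ordinal $\alpha$ with $\CF(C)_{\alpha}=\CF(C)$, or $\infty$ if there is none \cite{Ge}.

This invariant measures the complexity of $\md(C)$. M.~Prest conjectures that it is finite exactly for the algebras of domestic type, see \cite[Section 1]{P1} for the evidence. Since many algebras are understood through their Galois coverings, one wants to know when a covering preserves it. We prove the following theorem, whose terminology is recalled in Section 2.

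\begin{thm}\label{main}
Assume that $F:R\ra A\cong R/G$ is a Galois covering such that the locally bounded $K$-category $R$ is locally support-finite and the group $G$ is admissible and torsion-free.
\begin{enumerate}[\rm(1)]
\item If $f$ is a homomorphism in $\md(R)$ and $\alpha$ is an ordinal, then $T_{f}\in\CF(R)_{\alpha}$ if and only if $T_{F_{\lambda}f}\in\CF(A)_{\alpha}$, where $F_{\lambda}$ is the push-down functor.
\item The dimensions $\KG(R)$ and $\KG(A)$ are equal.
\end{enumerate}
\end{thm}

G.~Pastuszak states this theorem in \cite[Theorems 1.2 and 6.3]{P1}, where $T_{F_{\lambda}f}$ is denoted by $\Phi(T_{f})$, and applies it to selfinjective algebras. The argument given there for $\KG(A)\leq\KG(R)$ has a gap: its inductive step identifies the image of a sum of homomorphisms with the sum of their images. In the corrigendum \cite[Theorem 1.4]{P2} he proves (2) under the extra assumption that $R$ is \textit{intervally finite}, that is, finite subcategories of $R$ have finite convex hulls. We rely on his later accounts \cite[Section 1]{P3} and \cite[Theorem 5.5]{P4} for the content of \cite{P2}. He also shows in \cite{P3} that $\KG(R)\leq\KG(A)$ for all Galois coverings. The extra assumption is a real restriction, see Remark \ref{example}, and we know of no earlier complete proof of Theorem \ref{main} as stated above.

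The proof in \cite{P1,P2} goes through a covering theory of functor categories. One constructs an exact functor $\Phi:\CF(R)\ra\CF(A)$, proves that it is a Galois precovering adjoint to $(-)\circ F_{\lambda}$, and combines this with a further theorem \cite[Theorem 1.3]{P2}. We construct no functor between $\CF(R)$ and $\CF(A)$, and we use neither almost split sequences nor convex subcategories. Denoting by $\Sub(T)$ the ordered set of subobjects of $T$, we write down two strictly increasing maps
\begin{equation}\label{sandwich}
\Sub(T_{f})\longrightarrow\Sub(T_{F_{\lambda}f})\longrightarrow\Sub\Bigl(\bigoplus_{g\in\Gamma}T_{{}^{g}f}\Bigr),
\end{equation}
where $\Gamma\subseteq G$ is finite. The first is given by push-down, the second by pull-up followed by truncation to a finite set of objects. The theorem follows, because the place of an object in the Krull-Gabriel filtration depends only on its chains of subobjects.

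Several ingredients are known. The passage to subobjects is the principle behind $m$-dimension, see \cite[Sections 7.2 and 13.2]{Pr} and \cite[Appendix B]{Kr}. L.~Gregory and M.~Prest apply it to representation embeddings in \cite[Section 2]{GP}. The ordering of homomorphisms by factorization is due to M.~Auslander \cite{Au2}, and the first map in \eqref{sandwich} is the one induced by Pastuszak's $\Phi$. Lifting all $A$-modules to one finite part of $R$ is the idea of his fundamental domains \cite{P2}, which are however required to be convex.

The paper has three further sections. In Section 2 we recall Galois coverings and reprove the classical density theorem for $F_{\lambda}$ in the form we need. Section 3 contains a lemma on strictly increasing maps. In Section 4 we construct the maps \eqref{sandwich} and deduce Theorem \ref{main}. We take for granted only textbook facts, each stated where it is used. The proofs are valid over any field.

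\section{Galois coverings of locally support-finite $K$-categories}

We follow \cite{BoGa}. A $K$-category $R$ is \textit{locally bounded} if its objects are pairwise nonisomorphic and have local endomorphism algebras, and the spaces $\bigoplus_{y}R(x,y)$ and $\bigoplus_{y}R(y,x)$ are finite dimensional for each object $x$. An \textit{$R$-module} is a contravariant $K$-linear functor $X$ from $R$ to vector spaces. It belongs to $\md(R)$ if $\sum_{x}\dim_{K}X(x)<\infty$. Its \textit{support} $\supp(X)$ is the set of objects $x$ with $X(x)\neq 0$. Given a set $B$ of objects, $\md_{B}(R)$ denotes the class of all $X\in\md(R)$ with $\supp(X)\subseteq B$. Let $S_{x}$ be the union of the supports of all indecomposable $X\in\md(R)$ with $X(x)\neq 0$. Then $R$ is \textit{locally support-finite} if every $S_{x}$ is finite.

Assume that $G$ is a group of $K$-linear automorphisms of $R$ which acts freely on objects. It is \textit{admissible} if the number of orbits is finite. The \textit{Galois covering} $F:R\ra A\cong R/G$ satisfies $Fg=F$ for $g\in G$, is surjective on objects with the orbits as fibres, and induces isomorphisms $\bigoplus_{g\in G}R(gy,z)\cong A(Fy,Fz)$. The group $G$ acts on $R$-modules and their homomorphisms by ${}^{g}X=X\circ g^{-1}$, so $\supp({}^{g}X)=g\supp(X)$.

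The \textit{pull-up} of $Z\in\md(A)$ is the $R$-module $F_{\bullet}Z=Z\circ F$. It is finite dimensional at each object, but its support may be infinite. The \textit{push-down} $F_{\lambda}:\md(R)\ra\md(A)$ is given on objects $Fz$ and morphisms $Fr$ of $A$ by
$$(F_{\lambda}X)(Fz)=\bigoplus_{g\in G}X(gz),\qquad(F_{\lambda}X)(Fr)=\bigoplus_{g\in G}X(gr).$$
There are isomorphisms
\begin{equation}\label{adj}
F_{\bullet}F_{\lambda}X\cong\bigoplus_{g\in G}{}^{g}X,\qquad{}_{A}(F_{\lambda}X,Z)\cong{}_{R}(X,F_{\bullet}Z),
\end{equation}
natural in $X$ and $Z$, see \cite[Section 3]{BoGa}. We treat them as identifications.

The next proposition is a form of the density theorem of P.~Dowbor, H.~Lenzing and A.~Skowro\'nski \cite{DLS}, \cite[2.5]{DS}. We include a proof along the classical lines to keep the paper self-contained. It uses the Harada-Sai lemma \cite[IV.5.2]{ASS}: a composite of $2^{d}-1$ nonisomorphisms between indecomposable modules of length at most $d$ is zero. This holds in $\md(R)$, since the supports of the modules involved lie in a finite full subcategory.

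\begin{prop}\label{dense}
Assume that $R$ is locally support-finite and $G$ is admissible and torsion-free. There is a finite set $B$ of objects of $R$ such that every $Z\in\md(A)$ is isomorphic to $F_{\lambda}X$ for some $X\in\md_{B}(R)$.
\end{prop}

\begin{proof}
Choose representatives $x_{1},\dots,x_{s}$ of the orbits and set $B=S_{x_{1}}\cup\dots\cup S_{x_{s}}$. We may assume that $Z$ is indecomposable. Fix $j$ with $Z(Fx_{j})\neq 0$.

First we find a direct summand $X\in\md_{B}(R)$ of $F_{\bullet}Z$. Let $B'\supseteq B$ be the finite set of all $z$ such that $R(y,z)\neq 0$ for some $y\in B$. Let $Y$ be the submodule of $F_{\bullet}Z$ generated by the spaces $(F_{\bullet}Z)(z)$, $z\in B'$. It is finite dimensional, as $R$ is locally bounded. Choose an indecomposable direct summand $X$ of $Y$ with $X(x_{j})\neq 0$, and let $\pi:Y\ra X$ be the projection. Then $\supp(X)\subseteq B$. Set $p_{z}=\pi_{z}$ for $z\in B'$, and $p_{z}=0$ otherwise. For every nonzero $r:y\ra z$ in $R$ we have
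$$p_{y}\circ(F_{\bullet}Z)(r)=X(r)\circ p_{z}.$$
Indeed, if $y\notin B$, then $X(y)=0$. If $y\in B$, then $y,z\in B'$, and the equality holds because $\pi$ is a homomorphism. Thus $p:F_{\bullet}Z\ra X$ is a homomorphism, and $pi=1_{X}$ for the inclusion $i:X\ra F_{\bullet}Z$.

Now we show that $Z\cong F_{\lambda}X$. Define $u:F_{\lambda}X\ra Z$ and $v:Z\ra F_{\lambda}X$ at the object $Fz$ as the row $(i_{gz})_{g\in G}$ and the column $(p_{gz})_{g\in G}$, respectively. They commute with the action of each $Fr$, hence they are $A$-homomorphisms. Set $\eta=vu-1$ and view $F_{\bullet}\eta$ as a column-finite matrix of homomorphisms ${}^{g}X\ra{}^{g'}X$. Its diagonal vanishes, since $pi=1_{X}$. No other entry is an isomorphism. Otherwise some $g^{-1}g'\neq 1$ would permute the nonempty finite set $\supp(X)$, and would have finite order because the action is free. By the Harada-Sai lemma $F_{\bullet}\eta$ is nilpotent, and hence so is $\eta$. Therefore $vu$ is invertible, and $F_{\lambda}X$ is a nonzero direct summand of the indecomposable module $Z$.
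\end{proof}

\section{Krull-Gabriel dimension and chains of subobjects}

Assume that $\CC$ is a skeletally small abelian category. The quotient functor $q:\CC\ra\CC/\CC_{\alpha}$ is exact, it annihilates precisely the objects of $\CC_{\alpha}$, and every subobject of $qT$ comes from a subobject of $T$, see \cite[Section 4.3]{Po}. In particular, finite chains of subobjects of $qT$ lift to $T$, from the top down. The Jordan-H\"older theorem then gives the following criterion.
\begin{itemize}
\item[$(*)$] An object $T$ lies in $\CC_{\alpha+1}$ if and only if there is $n\in\mathbb{N}$ such that every finite chain of subobjects of $T$ has at most $n$ factors outside $\CC_{\alpha}$.
\end{itemize}

\begin{lm}\label{chains}
Assume that $\CC,\CD$ are skeletally small abelian categories, $T\in\CC$, $T'\in\CD$, and $\theta:\Sub(T)\ra\Sub(T')$ is a strictly increasing map. If $T'\in\CD_{\alpha}$, then $T\in\CC_{\alpha}$.
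\end{lm}

\begin{proof}
We show by induction on $\alpha\geq-1$ that
$$\theta(U)/\theta(V)\in\CD_{\alpha}\quad\text{implies}\quad U/V\in\CC_{\alpha},\quad\text{for all }V\subseteq U\subseteq T.$$
For $\alpha=-1$ this is the strictness of $\theta$, and the limit step is immediate. Assume that the claim holds for $\alpha$ and $\theta(U)/\theta(V)\in\CD_{\alpha+1}$, with a bound $n$ as in $(*)$. For any chain $V\subseteq U_{0}\subseteq\dots\subseteq U_{m}\subseteq U$, at most $n$ of the factors $\theta(U_{k})/\theta(U_{k-1})$ lie outside $\CD_{\alpha}$. Hence at most $n$ of the factors $U_{k}/U_{k-1}$ lie outside $\CC_{\alpha}$, and $(*)$ gives $U/V\in\CC_{\alpha+1}$. The lemma is the case $V=0$, $U=T$, since $\theta(T)/\theta(0)$ is a subquotient of $T'$.
\end{proof}

Assume that $C$ is a locally bounded $K$-category. Since $\md(C)$ has kernels, $\CF(C)$ is abelian, with kernels and cokernels computed pointwise \cite[Section 2]{Au1}. For $h:Z\ra N$ in $\md(C)$ we denote by $\gen{h}\subseteq{}_{C}(-,N)$ the image of ${}_{C}(-,h)$. So $\gen{h}(X)$ consists of the homomorphisms $X\ra N$ which factor through $h$, and
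$$\gen{h}\subseteq\gen{h'}\quad\text{if and only if}\quad h\text{ factors through }h'.$$
Every subobject of ${}_{C}(-,N)$ in $\CF(C)$ is a quotient of some ${}_{C}(-,Z)$, so it has the form $\gen{h}$ by the Yoneda lemma. Thus, for $f:M\ra N$, we identify $\Sub(T_{f})$ with the set of all $\gen{h}\subseteq{}_{C}(-,N)$ containing $\gen{f}$.

\section{Krull-Gabriel filtrations of $\CF(R)$ and $\CF(A)$}

In this section $F:R\ra A\cong R/G$ is a Galois covering and $f:M\ra N$ is a homomorphism in $\md(R)$. We construct the two maps in \eqref{sandwich}.

\begin{prop}\label{down}
The rule $\gen{h}\mapsto\gen{F_{\lambda}h}$ defines a strictly increasing map $\Sub(T_{f})\ra\Sub(T_{F_{\lambda}f})$.
\end{prop}

\begin{proof}
It suffices to show that $h$ factors through $h'$ if and only if $F_{\lambda}h$ factors through $F_{\lambda}h'$. One implication is functoriality. If $F_{\lambda}h=(F_{\lambda}h')w$, then applying $F_{\bullet}$ gives $\bigoplus_{g}{}^{g}h=(\bigoplus_{g}{}^{g}h')F_{\bullet}w$. The $(1,1)$ entry of this matrix equality reads $h=h'(F_{\bullet}w)_{1,1}$.
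\end{proof}

\begin{prop}\label{up}
Assume that $R$ is locally support-finite and $G$ is admissible and torsion-free. There are a finite set $\Gamma\subseteq G$ and a strictly increasing map $\theta:\Sub(T_{F_{\lambda}f})\ra\Sub(T_{\ov{f}})$, where $\ov{f}=\bigoplus_{g\in\Gamma}{}^{g}f$.
\end{prop}

\begin{proof}
Take $B$ from Proposition \ref{dense}. Let $\Gamma$ be the set of all $g\in G$ such that $\supp({}^{g}N)$ meets $B$. It is finite, since $G$ acts freely. Set $\ov{N}=\bigoplus_{g\in\Gamma}{}^{g}N\subseteq F_{\bullet}F_{\lambda}N$. Below, $X$ ranges over $\md_{B}(R)$. Every homomorphism $X\ra F_{\bullet}F_{\lambda}N$ has its image in $\ov{N}$, so \eqref{adj} gives an identification
$${}_{A}(F_{\lambda}X,F_{\lambda}N)={}_{R}(X,\ov{N}).$$

Assume that $h:Z\ra F_{\lambda}N$ is in $\md(A)$ and $\gen{F_{\lambda}f}\subseteq\gen{h}$. Let $Z_{B}$ be the sum of all submodules of $F_{\bullet}Z$ with support in $B$. Then $Z_{B}\in\md_{B}(R)$, because $B$ is finite. Hence $F_{\bullet}h$ restricts to a homomorphism $h_{B}:Z_{B}\ra\ov{N}$ in $\md(R)$, and we set
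$$\theta(\gen{h})=\gen{h_{B}}+\gen{\ov{f}}\in\Sub(T_{\ov{f}}).$$
If $h=h'w$ with $w:Z\ra Z'$, then $F_{\bullet}w$ maps $Z_{B}$ into $Z'_{B}$, so $h_{B}$ factors through $h'_{B}$. Thus $\theta$ is well defined and preserves inclusions. It remains to show that $\theta$ is injective.

By naturality of \eqref{adj}, the space $\gen{h}(F_{\lambda}X)$ consists of the homomorphisms $X\ra\ov{N}\subseteq F_{\bullet}F_{\lambda}N$ which factor through $F_{\bullet}h$. Every homomorphism $X\ra F_{\bullet}Z$ has its image in $Z_{B}$, and $\ov{f}$ is a restriction of $F_{\bullet}F_{\lambda}f$. These two facts give, respectively,
$$\gen{h_{B}}(X)=\gen{h}(F_{\lambda}X)\quad\text{and}\quad\gen{\ov{f}}(X)\subseteq\gen{F_{\lambda}f}(F_{\lambda}X)\subseteq\gen{h}(F_{\lambda}X).$$
Therefore $\theta(\gen{h})(X)=\gen{h}(F_{\lambda}X)$. By the choice of $B$, every module in $\md(A)$ is isomorphic to some $F_{\lambda}X$. So $\theta(\gen{h})$ determines $\gen{h}$.
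\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $T_{F_{\lambda}f}\in\CF(A)_{\alpha}$, then $T_{f}\in\CF(R)_{\alpha}$ by Proposition \ref{down} and Lemma \ref{chains}. Conversely, assume that $T_{f}\in\CF(R)_{\alpha}$. Each $g\in G$ acts on $\md(R)$ as an automorphism, so $\Sub(T_{{}^{g}f})\cong\Sub(T_{f})$ and $T_{{}^{g}f}\in\CF(R)_{\alpha}$ by Lemma \ref{chains}. Hence the finite direct sum $T_{\ov{f}}\cong\bigoplus_{g\in\Gamma}T_{{}^{g}f}$ lies in $\CF(R)_{\alpha}$. Proposition \ref{up} and Lemma \ref{chains} yield $T_{F_{\lambda}f}\in\CF(A)_{\alpha}$.

(2) If $\CF(A)_{\alpha}=\CF(A)$, then $\CF(R)_{\alpha}=\CF(R)$ by (1). Assume that $\CF(R)_{\alpha}=\CF(R)$. Applying (1) to $f:0\ra N$ we get ${}_{A}(-,F_{\lambda}N)\in\CF(A)_{\alpha}$ for all $N\in\md(R)$. By Proposition \ref{dense}, every object of $\CF(A)$ is a quotient of such a functor, so $\CF(A)_{\alpha}=\CF(A)$. Thus the two equalities hold for the same ordinals $\alpha$. This gives $\KG(R)=\KG(A)$, including the value $\infty$.
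\end{proof}

\begin{rem}
Proposition \ref{down} holds for every Galois covering. Together with Lemma \ref{chains} it therefore also proves the general inequality $\KG(R)\leq\KG(A)$ of \cite[Theorem 1.2 (3)]{P3}.
\end{rem}

\begin{rem}\label{example}
The assumptions of Theorem \ref{main} do not imply that $R$ is intervally finite. Consider the quiver with vertices $a_{n},b_{n},c_{n}$ and arrows
$$a_{n}\ra a_{n+1}\ra b_{n}\rightrightarrows c_{n}\ra a_{n},\qquad n\in\mathbb{Z}.$$
Let $R$ be its path category modulo all paths of length two, with $G=\mathbb{Z}$ shifting the indices. Splitting each space of a module into its radical part and a complement, we decompose the module along the components
$$b'_{n-1}\leftarrow a_{n}\ra a'_{n+1}\leftarrow c_{n+1}\qquad\text{and}\qquad b_{n}\rightrightarrows c'_{n}$$
of the separated quiver. So the support of an indecomposable module lies in some $\{b_{n-1},a_{n},a_{n+1},c_{n+1}\}$ or $\{b_{n},c_{n}\}$, and $R$ is locally support-finite. On the other hand, there is an oriented path from any vertex to any other. Hence the convex hull of a single object is the whole of $R$.
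\end{rem}

\begin{thebibliography}{99}

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, \textit{Elements of the Representation Theory of Associative Algebras}, Vol. 1, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem{Au1} M. Auslander, Coherent functors, in: \textit{Proc. Conf. Categorical Algebra} (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem{Au2} M. Auslander, Functors and morphisms determined by objects, in: \textit{Representation Theory of Algebras}, Lecture Notes in Pure Appl. Math. 37, Dekker, 1978, 1--244.

\bibitem{BoGa} K. Bongartz and P. Gabriel, Covering spaces in representation-theory, \textit{Invent. Math.} 65 (1981/82), 331--378.

\bibitem{DLS} P. Dowbor, H. Lenzing and A. Skowro\'nski, Galois coverings of algebras by locally support-finite categories, in: \textit{Representation Theory I}, Lecture Notes in Math. 1177, Springer, 1986, 91--93.

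\bibitem{DS} P. Dowbor and A. Skowro\'nski, Galois coverings of representation-infinite algebras, \textit{Comment. Math. Helv.} 62 (1987), 311--337.

\bibitem{Ge} W. Geigle, Krull dimension and Artin algebras, in: \textit{Representation Theory I}, Lecture Notes in Math. 1177, Springer, 1986, 135--155.

\bibitem{GP} L. Gregory and M. Prest, Representation embeddings, interpretation functors and controlled wild algebras, \textit{J. Lond. Math. Soc.} (2) 94 (2016), 747--766.

\bibitem{Kr} H. Krause, The spectrum of a module category, \textit{Mem. Amer. Math. Soc.} 149 (2001), no. 707.

\bibitem{P1} G. Pastuszak, On Krull-Gabriel dimension and Galois coverings, \textit{Adv. Math.} 349 (2019), 959--991, arXiv:1801.05979.

\bibitem{P2} G. Pastuszak, Corrigendum to ``On Krull-Gabriel dimension and Galois coverings'', cited after \cite{P3}.

\bibitem{P3} G. Pastuszak, Covering theory, functor categories and the Krull-Gabriel dimension, arXiv:2502.17115.

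\bibitem{P4} G. Pastuszak, On covering theory and its applications, arXiv:2503.03591.

\bibitem{Po} N. Popescu, \textit{Abelian Categories with Applications to Rings and Modules}, Academic Press, London, 1973.

\bibitem{Pr} M. Prest, \textit{Purity, Spectra and Localisation}, Encyclopedia Math. Appl. 121, Cambridge University Press, 2009.

\end{thebibliography}
\end{document}
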